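\documentclass[12pt]{article}
\title{Picard's theorem and automorphisms\\ of bounded displacement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Suppose that an automorphism of a complex manifold moves all points a
bounded Kobayashi distance. We prove that it is a period of every
meromorphic function omitting three values, and that some power of it is
a period of any given map omitting $2n+1$ divisors, at most $n$ through a
point. So Picard's theorem holds on all Galois coverings of compact complex
manifolds with groups of polynomial growth. On such coverings of Riemann
surfaces we prove Borel's theorem and Cartan's defect relation, with no
curvature term and no condition on the growth of the curve. For some groups
of intermediate growth Picard's theorem is false.
\end{abstract}

Let $X$ be a connected complex manifold and $k_X$ its Kobayashi
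pseudodistance. We call a holomorphic automorphism $\gamma$ of $X$ a
{\em shift} if
$$\sup_{x\in X}k_X(x,\gamma x)<\infty.$$
Translations of ${\bf C}$ are shifts. If $X$ is a Galois covering of a
compact manifold, then every central element of the covering group is a
shift, because $k_X(x,\gamma x)$ descends to a continuous function on the
base. Coverings are unramified unless stated otherwise.

Our targets are those of Eremenko \cite{E}: $M$ is a subvariety of a
projective space, and divisors are its hyperplane sections. A system of
divisors is {\em $n$-admissible} if no point of $M$ lies on more than $n$
of them.
\vspace{.1in}

\noindent
{\bf Theorem 1.} {\em Let a holomorphic map $f:X\rightarrow M$ omit an
$n$-admissible system of $2n+1$ divisors, and let $\gamma$ be a shift.
Then $f\circ\gamma^N=f$ for some $N\geq1$. For hyperplanes in general
position in $M={\bf P}^n$ one can take $N=1$.}
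\vspace{.1in}

\noindent
{\em Remark.} Nothing is assumed about the topology or curvature of $X$,
or about the growth of $f$. For $n=1$ and $X={\bf C}$ we obtain Picard's
theorem.
\vspace{.1in}

\noindent
{\bf Corollary.} {\em Let $X$ be a Galois covering of a compact complex
manifold whose covering group has polynomial growth. Then a holomorphic map
$X\rightarrow M$ which omits an $n$-admissible system of $2n+1$ divisors
is constant.}
\vspace{.1in}

\noindent
The case $X={\bf C}$ of the Corollary is Theorem 1 of \cite{E}, and we will
use it. For {\em bounded} functions the analogous facts are known: Lyons and
Sullivan \cite{LS} and Lin \cite{Lin} proved Liouville's theorem on nilpotent
coverings, and Lin showed that central elements of a cocompact group are
periods of bounded holomorphic functions. See the survey \cite{LZ}.

These results do not give Picard's theorem. The modular function produces a
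bounded function only on the universal covering of $X$, which may be a disc.
In fact the Example at the end is a covering on which Liouville's theorem
holds and Picard's theorem fails. The second main theorems of
\cite{A,Dong,RS} do not apply either: for maps of slow growth their curvature
term outweighs the characteristic. The results of this paper appear to be new
already for meromorphic functions on Riemann surfaces.

The idea of the proof is that the fourth difference of a proximity function
along the orbits of $\gamma$ is bounded from below. We write ${\bf U}$ for
the unit disc, $C$ for various constants, and
$$\partial u=(u\circ\gamma)/u$$
for a holomorphic function $u$ without zeros.
\vspace{.1in}

{\sl Proof of Theorem 1.} Let the divisors be given by linear forms
$L_0,\ldots,L_{2n}$ of norm one, and let $F$ be a local reduced
representation of $f$. The functions
$$w_j=\log\frac{\|F\|}{|L_j(F)|}\geq0,\qquad u_j=\frac{L_j(F)}{L_0(F)}$$
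are defined on all of $X$, and $\log|u_j|=w_0-w_j$. As $M$ is compact,
admissibility gives
\begin{equation}\label{overlap}
\min_{j\in I}w_j\leq C\quad\mbox{whenever }I\mbox{ has }n+1\mbox{ elements}.
\end{equation}

All holomorphic maps $g:{\bf U}\rightarrow M$ omitting our divisors satisfy
\begin{equation}\label{landau}
\|g'(z)\|\leq C,\qquad |z|\leq1/2,
\end{equation}
in the Fubini--Study metric. Otherwise Zalcman's rescaling \cite{Z} gives a
nonconstant entire curve. By Hurwitz's theorem each divisor either contains
this curve or is omitted by it. If $s$ divisors contain it, then $s\leq n$,
and the other $2n+1-s$ divisors are $(n-s)$-admissible on the intersection of
these $s$. This contradicts \cite[Theorem 1]{E}. (For $s=n$ the intersection
is finite.)

For a smooth function $v$ on $X$ let $\|v\|_*$ be the supremum of
$|\Delta(v\circ\varphi)(z)|$ over all holomorphic
$\varphi:{\bf U}\rightarrow X$ and $|z|\leq1/2$. This seminorm is invariant
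under $\gamma$ and vanishes on holomorphic functions. By (\ref{landau}),
$\|w_j\|_*<\infty$.

We need an approximate mean value formula. Let $\omega_z$ be the harmonic
measure of the disc of radius $1/2$ at the point $z$. For $|a|\leq1/4$ put
$\theta=(1-2|a|)/(1+2|a|)\geq e^{-5|a|}$. The measure
$\omega_0-\theta\omega_a$ is positive by Harnack's inequality. The function
$v(\varphi(z))-\int v\circ\varphi\,d\omega_z$ is a Green potential of bounded
density, so its modulus and Lipschitz constant are at most $C\|v\|_*$. Hence
$$v(\varphi(0))=\theta v(\varphi(a))
+\int v\circ\varphi\,d(\omega_0-\theta\omega_a)+O(|a|\,\|v\|_*).$$
If $k_X(x,y)<A$, then $x$ is joined to $y$ by a chain of such discs, with
$|a_i|\leq1/4$ and $\sum|a_i|\leq A$. Successive substitution gives
\begin{equation}\label{chain}
v(x)=\Theta v(y)+\int v\,d\sigma+O(A\|v\|_*),\qquad\Theta\geq e^{-5A}.
\end{equation}
Here $\sigma$ is a positive measure of mass $1-\Theta$ with compact support,
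and $\Theta,\sigma$ do not depend on $v$.

For $y=\gamma x$ one constant $A$ serves for all $x$. Put
$\varepsilon=e^{-5A}/3$, multiply (\ref{chain}) by $\varepsilon/\Theta$, and
add $(1-\varepsilon/\Theta)v(x)$ to both sides. We get probability measures
$\sigma_x$ such that
\begin{equation}\label{mean}
v(x)=\varepsilon v(x)+\varepsilon v(\gamma x)
+(1-2\varepsilon)\int v\,d\sigma_x+O(\|v\|_*)
\end{equation}
uniformly in $x$. We can arrange that $\sigma_x$ is a Borel function of $x$,
and that its support stays in a compact set when $x$ does. To do this, take a
locally finite Borel partition of $X$ into small pieces of coordinate balls,
with a point $x_\alpha$ in each piece. Go from $x$ to $x_\alpha$ by a linear
disc, then to $\gamma x_\alpha$ by a fixed chain, and then to $\gamma x$ by
the $\gamma$-image of a linear disc.

On locally bounded Borel functions on $X\times{\bf Z}$ define the commuting
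operators
$$\tau v(x,m)=v(x,m+1),\qquad Rv(x,m)=\int v(y,m)\,d\sigma_x(y).$$
A function $v$ on $X$ will be identified with the function $v(\gamma^mx)$ on
$X\times{\bf Z}$.
\vspace{.1in}

\noindent
{\bf Lemma 1.} {\em Let $\tau,Q,R$ be commuting positive linear operators on
a space of functions, each of which fixes the constant $1$. For
$0<\varepsilon<1/2$ put
$$P=\varepsilon Q+\varepsilon\tau Q+(1-2\varepsilon)R,\qquad
\nabla=(\tau-1)Q.$$
Then there is $C=C(\varepsilon)$ such that for all integers $t\geq0$}
\begin{equation}\label{norm}
\sup|\nabla^kP^tv|\leq C(t+1)^{-k/2}\sup|v|,\qquad k=1,4,
\end{equation}
\begin{equation}\label{positive}
\nabla^kP^tv\geq-C(t+1)^{-k/2}P^{t+k}v,\qquad v\geq0,\quad k=2,4.
\end{equation}

\noindent
The case $k=1$ is familiar from the zero-two law of Ornstein and Sucheston
\cite{OS}. The lemma is proved in the Appendix.

Here we take $Q=1$, so that $\nabla$ is the difference along orbits. Formula
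(\ref{mean}), applied to $v\circ\gamma^m$, says that
$|Pv-v|\leq C\|v\|_*$ for functions $v$ on $X$. In particular a holomorphic
function $g$ satisfies $\nabla g=\nabla P^tg$. So by (\ref{norm}) {\em every
bounded holomorphic function is invariant under $\gamma$}.

Let $w$ be one of the $w_j$. The function $e=Pw-w$ is bounded, and
$$P^tw=w+\sum_{s<t}P^se\leq w+Ct.$$
By (\ref{norm}) the series $b=\sum_{s\geq0}\nabla^4P^se$ converges uniformly
to a bounded function. Thus
$$H=\nabla^4w+b=\lim_{t\rightarrow\infty}\nabla^4P^tw,$$
and the convergence is uniform, so $PH=H$. Since $P^{t+4}w=O(t)$ at each
point, (\ref{positive}) with $k=4$ gives $H\geq0$. Then (\ref{positive}) with
$k=2$ gives $\nabla^2H\geq-CH/(t+1)$ for every $t$. Therefore $H(x,m)$ is a
convex function of $m$, and
\begin{equation}\label{fourth}
\nabla^4w_j\geq-C,\qquad 0\leq j\leq2n.
\end{equation}

Suppose that $\nabla^4w$ is unbounded. Then $H(x,m_0)\geq1+\sup|b|$ at some
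point, and by convexity this inequality persists on a half-line of integers
$m$. On this half-line $\nabla^4w(x,m)\geq1$. So
$w(\gamma^mx)\rightarrow+\infty$ either as $m\rightarrow+\infty$ or as
$m\rightarrow-\infty$. By (\ref{chain}), applied to the nonnegative functions
$w\circ\gamma^m$, the same holds for every $x$, in the same direction.

In view of (\ref{overlap}), each of the two directions can occur for at most
$n$ indices $j$. There are $2n+1$ indices, so one of the functions
$\nabla^4w_j$ is bounded. We number the divisors so that it is $\nabla^4w_0$.
Now (\ref{fourth}) gives
$$\log|\partial^4u_j|=\nabla^4w_0-\nabla^4w_j\leq C.$$
So $\partial^4u_j$ is a bounded holomorphic function, and therefore
$\partial^5u_j=1$ for all $j$. The rest of the argument is algebraic.
\vspace{.1in}

\noindent
{\bf Lemma 2.} {\em Let $g_1,\ldots,g_p$ be holomorphic functions on $X$
without zeros, with $\partial^5g_i=1$. If $g_1+\ldots+g_p=0$ and no nonempty
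proper subsum vanishes identically, then all ratios $g_i/g_l$ are invariant
under $\gamma$.}
\vspace{.1in}

\noindent
This is also proved in the Appendix. The map $\pi=(L_0:\ldots:L_{2n})$ is
finite on $M$, and a point of the projective variety $\pi(M)$ has at most $n$
zero coordinates. Let $\Lambda$ be the group of those $a\in{\bf Z}^{2n}$ for
which the monomial $u^a$ in $u_1,\ldots,u_{2n}$ is invariant under $\gamma$.
Each equation of $\pi(M)$ gives an identity $\sum c_au^a=0$. Split it into
minimal vanishing subsums. By Lemma 2 the exponents in each subsum are
congruent modulo $\Lambda$. So if $\beta\in{\bf Z}^{2n}$ is orthogonal to
$\Lambda$, then
$$(1:z^{\beta_1}u_1(x):\ldots:z^{\beta_{2n}}u_{2n}(x))\in\pi(M),\qquad
z\in{\bf C}^*.$$
Letting $z$ tend to $\infty$ and to $0$, we see that the largest and the
smallest of the numbers $0,\beta_1,\ldots,\beta_{2n}$ each occur at least
$n+1$ times. Hence $\beta=0$, so $\Lambda$ has finite index. It follows that
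$u_j\circ\gamma=\zeta_ju_j$, where the $\zeta_j$ are roots of unity.

As $\pi$ is finite, the sequence $f(\gamma^mx)$ takes finitely many values
for each $x$. Thus the countably many analytic sets
$\{f\circ\gamma^m=f\circ\gamma^l\}$, $m\neq l$, cover $X$, and one of them is
$X$. This proves the first assertion.

In the case of hyperplanes in ${\bf P}^n$, the vectors $(\zeta_j^mu_j(x))_j$
lie in a linear space whose nonzero elements have at least $n+1$ nonzero
coordinates. This space contains the projections of $(u_j(x))_j$ to the
eigenspaces of ${\rm diag}(\zeta_j)$. So there is only one eigenvalue,
$\zeta_0=1$, and $f\circ\gamma=f$. The theorem is proved.
\vspace{.1in}

{\sl Proof of the Corollary.} By Gromov's theorem \cite{Gr}, the covering
group $\Gamma$ becomes nilpotent when the base is replaced by a finite
covering. We use induction on the Hirsch length of $\Gamma$. If $\Gamma$ is
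finite, then $X$ is compact, so the $u_j$ are constant, and so is $f$.
Otherwise $\Gamma$ has a central element $\gamma$ of infinite order. By
Theorem 1 the map $f$ descends to $X/\langle\gamma^N\rangle$, and the group
$\Gamma/\langle\gamma^N\rangle$ has smaller Hirsch length.
\vspace{.2in}

\noindent
{\bf Filling balls and Julia directions}. Like its model in \cite{E}, the
Corollary can be localized. Let $X$ be as in the Corollary, with a Hermitian
metric lifted from the base, and let $B(x,r)$ denote the metric balls.
\vspace{.1in}

\noindent
{\bf Theorem 2.} {\em Let $f:X\rightarrow M$ be holomorphic,
$\|df(x_k)\|\geq c>0$ and $r_k\rightarrow\infty$. In every $n$-admissible
system, all divisors with at most $2n$ exceptions meet $f(B(x_k,r_k))$ for
infinitely many $k$.}
\vspace{.1in}

{\sl Proof.} Suppose there are $2n+1$ exceptions. Choose $g_k\in\Gamma$ so
that the points $g_k^{-1}x_k$ stay in a compact set. By (\ref{landau}) a
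subsequence of $f\circ g_k$ converges on $X$, and the limit is not constant
by the condition on $df$. Each exceptional divisor either contains the image
of the limit or is omitted by it. Restricting to the intersection of those
which contain it, as in the proof of (\ref{landau}), we contradict the
Corollary.
\vspace{.1in}

For $\Gamma={\bf Z}^d$ choose a continuous equivariant map
$\Phi:X\rightarrow{\bf R}^d$. If $\|df\|$ does not tend to zero at infinity,
we can take $x_k\rightarrow\infty$ with
$\Phi(x_k)/|\Phi(x_k)|\rightarrow\xi$, and $r_k=|\Phi(x_k)|^{1/2}$. Then
$\xi$ is a {\em Julia direction}: over each cone around $\xi$, all divisors
of an $n$-admissible system, with at most $2n$ exceptions, have unbounded
preimages. For $X={\bf C}$ our hypothesis is more restrictive than the sharp
one in \cite[Theorem 2]{E}.
\vspace{.2in}

\noindent
{\bf Borel's theorem}. On a Riemann surface the hypothesis $\partial^5g_i=1$
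in Lemma 2 can be dropped.
\vspace{.1in}

\noindent
{\bf Theorem 3.} {\em Let $g_1,\ldots,g_p$ be holomorphic functions without
zeros on a Riemann surface $X$. If $g_1+\ldots+g_p=0$ and no nonempty proper
subsum vanishes identically, then the ratios $g_i/g_l$ are invariant under
every shift. In particular they are constant if $X$ is as in the Corollary.}
\vspace{.1in}

{\sl Proof.} The last assertion follows from the first by the induction used
for the Corollary. By the classical theorem of Borel we may assume that $X$
is covered by ${\bf U}$, so that $k_X$ is the hyperbolic distance.

The linear relations among the $g_i$ are spanned by those with minimal
support. Since no subsum vanishes, any two indices are connected by a chain
of such supports. So it is enough to treat a relation
$g_0+\ldots+g_{n+1}=0$, $n\geq1$, in which the components of
$F=(g_0,\ldots,g_n)$ are linearly independent. Write $g_j=L_j(F)$, and put
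$$w=\sum_{j=0}^{n+1}\log\frac{(n+1)\|F\|}{|g_j|}.$$
All terms are nonnegative, so $|\log|g_j/g_0||\leq w$.

In place of (\ref{landau}) we use a Schwarz lemma which comes from the
metrics of Cowen and Griffiths \cite{CG}; for the form below see
\cite{Fu,Ru}. Let $F_i=F\wedge F'\wedge\ldots\wedge F^{(i)}$, let $F_i(L_j)$
be its contraction with $L_j$, and put $s_i=i(i+1)/2$. For small $\eta>0$ set
$c=1-\eta s_{n+1}>0$ and $\kappa=s_n+\eta(s_1+\ldots+s_n)$. Then a linearly
nondegenerate curve in ${\bf U}$ satisfies
$$h=\frac{\|F\|^{c}\,|F_n|^{1+\eta}
\prod_{j=0}^{n+1}\prod_{i=0}^{n-1}\|F_i(L_j)\|^{\eta/(n+2)}}
{\prod_{j=0}^{n+1}|L_j(F)|}\leq C\lambda^\kappa,$$
where $\lambda|dz|$ is the hyperbolic metric. The ratio $h/\lambda^\kappa$
does not depend on the local coordinate. So
$$Z=w+\frac{n+2}{c}\log\frac{C\lambda^\kappa}{h}\geq w$$
is a locally integrable function on $X$. The terms with $\log\|F\|$ cancel,
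so $Z$ is a multiple of $\log\lambda$ plus a superharmonic function. Thus its
hyperbolic Laplacian is bounded from above.

Let $A$ bound the displacement of the shift $\gamma$, and put
$\tau v=v\circ\gamma$. Let $Q$ and $P$ be the averages over hyperbolic discs
of radii $1$ and $A+1$ in ${\bf U}$. They act on functions on $X$ and commute
with $\tau$. They also commute with each other, being radial convolutions.
For small $\varepsilon$ the operator $P-\varepsilon Q-\varepsilon\tau Q$ is
positive, so Lemma 1 applies.

We have $PZ\leq Z+C_0$ with a constant $C_0$. Since $Qw\geq w$, we may
replace $Z$ by $QZ$ and assume it continuous. With $\nu=Z+C_0-PZ\geq0$ we get
$$P^tZ+\sum_{s<t}P^s\nu=Z+C_0t.$$
At the image $o\in X$ of the origin, both terms on the left are therefore
$O(t)$. Apply $\nabla^4$ and use (\ref{positive}):
\begin{equation}\label{reservoir}
\nabla^4P^tZ(o)\leq\nabla^4Z(o)+C\sum_{s\geq0}(s+1)^{-2}P^{s+4}\nu(o)
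=C_1<\infty.
\end{equation}

Let $u=g_j/g_0$ and $U=\partial^4u$. Harmonic functions are fixed by $P$ and
$Q$, so $\log|U|=\nabla^4P^t\log|u|$. Inequality (\ref{positive}) for the two
nonnegative functions $Z\pm\log|u|$ gives
$$|\log|U||\leq\nabla^4P^tZ+2C(t+1)^{-2}P^{t+4}Z.$$
Apply $P^s$, evaluate at $o$, and let $t\rightarrow\infty$. By
(\ref{reservoir}) we obtain $P^s|\log|U||(o)\leq C_1$ for all $s$.

In ${\bf U}$ the left side is an average of the circular means of
$|\log|U||$, against a probability measure on the radii which concentrates
near $1$ as $s\rightarrow\infty$. These means increase with the radius, so
they are bounded. Thus the lift of $U$ is in the Nevanlinna class, and has
finite angular limits almost everywhere. The value of the lift of
$U\circ\gamma$ at $z$ is a value of the lift of $U$ within hyperbolic
distance $A$ of $z$. So the two lifts have the same angular limits, and
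$U\circ\gamma=U$ by Privalov's uniqueness theorem. Hence
$\partial^5(g_j/g_0)=1$, and Lemma 2 completes the proof.
\vspace{.2in}

\noindent
{\bf The defect relation}. Let $X$ be covered by ${\bf U}$. For a curve
$f:X\rightarrow{\bf P}^n$ we denote by $T(r)$, $m(r,H)$ and
$\delta(H)=\liminf_{r\rightarrow1}m(r,H)/T(r)$ the Cartan characteristic,
proximity function and defect of its lift to ${\bf U}$. The classical defect
relation in the disc requires
\begin{equation}\label{fast}
\limsup_{r\rightarrow1}\frac{T(r)}{-\log(1-r)}=\infty.
\end{equation}
Many natural curves on coverings, such as those formed from abelian integrals
and their exponentials, do not satisfy this condition.
\vspace{.1in}

\noindent
{\bf Theorem 4.} {\em Let $X$ be a Galois covering of a compact Riemann
surface $S$ of genus at least two, with covering group $\Gamma$ of polynomial
growth. Let $f:X\rightarrow{\bf P}^n$, $n\geq1$, be linearly nondegenerate.
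Then $T(r)\rightarrow\infty$, and for hyperplanes $H_1,\ldots,H_q$ in general
position}
$$\sum_{j=1}^q\delta(H_j)\leq
\liminf_{r\rightarrow1}\frac{\sum_jm(r,H_j)}{T(r)}\leq n+1.$$

The constant is attained by $(1:e^g:\ldots:e^{ng})$ with a nonconstant
holomorphic $g$. In the proof the Wronskian is replaced by a determinant of
translates, as in the work of Halburd, Korhonen and Tohge \cite{HKT} on
curves in the plane. Linear relations with invariant coefficients are handled
by a polygon of the kind introduced by Nochka \cite{No}.
\vspace{.1in}

{\sl Proof.} Passing to a finite covering of $S$, assume that $\Gamma$ is
nilpotent and torsion free. Suppose $T$ is bounded. Then the ratios of the
coordinates of $f$ have angular limits almost everywhere, and these limits
are invariant under $\pi_1(X)$. Bounded harmonic functions on $X$ are
constant \cite{LS}, so the limits are constant almost everywhere. Then $f$ is
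constant, a contradiction.

Under (\ref{fast}) the inequality is known: it is the case of growth index
zero in \cite{RS}. So let $T(r)=O(-\log(1-r))$.

Let $d$ be the hyperbolic distance on $X$, and $E_t=e^{t\Delta}$ the heat
semigroup, with kernel $p_t$. A covering of polynomial growth of a compact
manifold satisfies the parabolic Harnack inequality \cite{CS}. This gives
two-sided Gaussian bounds and H\"older estimates \cite[Ch. 5]{SC}, which we
use in the following form. There are $K\geq2$ and $c,\alpha>0$ such that
\begin{equation}\label{gauss}
p_t(x,y)\leq Ce^{-cd(x,y)^2/t}p_{Kt}(x,y),
\end{equation}
\begin{equation}\label{holder}
|p_t(x,y)-p_t(x',y)|\leq C\left(\frac{d(x,x')}{\sqrt t}\right)^{\alpha}
p_{2t}(x,y),\qquad d(x,x')\leq\sqrt t.
\end{equation}
Also, for each $\gamma\in\Gamma$,
\begin{equation}\label{sublinear}
d(x,\gamma x)/d(o,x)\rightarrow0,\qquad x\rightarrow\infty.
\end{equation}
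Indeed, the word length $|g|$ is comparable to $\max_i\|g_i\|^{1/i}$, where
$g_i$ is the component of weight $i$ of $\log g$ in the Malcev Lie algebra
\cite{Gu}. The component of weight $i$ of $\log(g^{-1}\gamma g)$ is a
polynomial in $\log g$ of weighted degree at most $i-1$. Hence
$|g^{-1}\gamma g|/|g|\rightarrow0$, which gives (\ref{sublinear}).

For a linear form $L$ of norm one put $w_L=\log(\|F\|/|L(F)|)\geq0$. Then
$\Delta w_L=\mu-\nu_L$, where $\mu=\Delta\log\|F\|\geq0$ and $\nu_L\geq0$.
Define
$${\cal T}(t)=\int_0^tE_s\mu(o)\,ds.$$
The heat kernel of ${\bf U}$ is radial. So ${\cal T}(t)$ and $E_tw_L(o)$ are
the averages of $T(r)$ and of $m(r,\{L=0\})$ against the same probability
measure on the radii. The mean hyperbolic radius is $O(t)$, so
${\cal T}(t)=O(t)$. Also ${\cal T}(t)\rightarrow\infty$. Averaging Jensen's
formula we get
\begin{equation}\label{jensen}
E_tw_L-w_L=\int_0^tE_s(\mu-\nu_L)\,ds
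\end{equation}
outside the zeros of $L(F)$, and
\begin{equation}\label{fmt}
E_tw_L(o)+\int_1^tE_s\nu_L(o)\,ds={\cal T}(t)+O(1),\qquad t\geq1.
\end{equation}
The same formulas hold for $f\circ\gamma$. Its characteristic is
\begin{equation}\label{translate}
\int_0^tE_s\mu(\gamma o)\,ds={\cal T}(t)+o({\cal T}(2t)),
\end{equation}
by (\ref{holder}). Since ${\cal T}(t)=O(t)$, there are $t_k\rightarrow\infty$
with ${\cal T}(6Kt_k)\leq C{\cal T}(t_k)$. Put
$$\langle v\rangle=\frac1{t_k}\int_{t_k}^{2t_k}E_tv(o)\,dt,\qquad
T_k=\frac1{t_k}\int_{t_k}^{2t_k}{\cal T}(t)\,dt.$$

We claim that for $w=w_L$ and every $\gamma\in\Gamma$
\begin{equation}\label{difference}
\langle|w\circ\gamma-w|\rangle=o(T_k).
\end{equation}
Let $s=\eta t_k$, where $0<\eta<1$. By (\ref{jensen}) and (\ref{fmt}),
$$\langle|w-E_sw|\rangle\leq\eta\int_{t_k}^{3t_k}E_t(\mu+\nu_L)(o)\,dt
\leq C\eta T_k.$$
By (\ref{translate}) the same estimate holds for $w\circ\gamma$. It remains
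to consider $|E_sw(\gamma x)-E_sw(x)|$. In the ball
$d(o,x)\leq\sqrt{t_k}/\eta$ this is at most $o(1)E_{2s}w(x)$, by
(\ref{holder}) and (\ref{sublinear}). So the ball contributes $o(T_k)$.
Outside the ball we estimate the two terms separately, by (\ref{gauss}),
(\ref{fmt}) and (\ref{translate}). The contribution is at most
$C\exp(-c/(2\eta^2))T_k$. Letting $k\rightarrow\infty$ and then
$\eta\rightarrow0$ proves (\ref{difference}).

Let $V$ be the space of linear forms and $f_0$ a coordinate of $F$. For a
subspace $W\subset V$ let $\rho(W)$ be the rank of the functions $L(F)/f_0$,
$L\in W$, over the field ${\bf C}(S)$ of $\Gamma$-invariant meromorphic
functions. Call a set of forms of norm one {\em free} if these functions are
independent over ${\bf C}(S)$. If $J$ runs over finitely many free subsets of
$W$, then
\begin{equation}\label{casorati}
\Big\langle\max_J\sum_{L\in J}w_L\Big\rangle\leq(\rho(W)+o(1))T_k.
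\end{equation}
To prove this, enlarge each $J$ to a free subset of $W$ with $p=\rho(W)$
elements. By the Dedekind--Artin lemma there are
$\gamma_1,\ldots,\gamma_p\in\Gamma$ for which the determinant in
$$\psi_J=\log\frac{\prod_l\|F\circ\gamma_l\|}
{|\det(L(F\circ\gamma_l))_{L\in J,\,1\leq l\leq p}|}$$
is not identically zero. A change of $J$ multiplies the determinant by a
nonzero element of ${\bf C}(S)$. The heat kernel of $S$ is bounded for
$t\geq1$, so $\langle|\psi_J-\psi_{J'}|\rangle=O(1)$. Next,
$\Delta\psi_J\leq\sum_l\mu\circ\gamma_l$, so Jensen's formula and
(\ref{translate}) give $\langle\psi_J\rangle\leq(p+o(1))T_k$. Finally,
expanding the determinant,
$$\sum_{L\in J}w_L\leq\psi_J+\sum_{L\in J}\sum_l|w_L\circ\gamma_l-w_L|+C.$$
Now (\ref{casorati}) follows from (\ref{difference}).

Choose successively subspaces $0=V_0\subset V_1\subset\ldots\subset V_N=V$,
where $V_i$ maximizes
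$$\lambda_i=\frac{\dim V_i-\dim V_{i-1}}{\rho(V_i)-\rho(V_{i-1})}$$
among the subspaces strictly containing $V_{i-1}$. The denominators are
positive, at the first step by nondegeneracy and afterwards by maximality at
the preceding step. Maximality also gives
$\lambda_1\geq\lambda_2\geq\ldots\geq\lambda_N$. For a subspace $W$ put
$W_i=W\cap V_i$. Since $\rho$ is submodular,
$$\dim W_i-\dim W_{i-1}\leq\lambda_i(\rho(W_i+V_{i-1})-\rho(V_{i-1}))
\leq\lambda_i(\rho(W_i)-\rho(W_{i-1})).$$
With $c_i=\lambda_i-\lambda_{i+1}\geq0$ and $\lambda_{N+1}=0$, summation
gives
\begin{equation}\label{polygon}
\dim W\leq\sum_ic_i\rho(W\cap V_i),\qquad\sum_ic_i\rho(V_i)=n+1.
\end{equation}

Let $L_j$ define $H_j$; we may assume that $q>n$. At a given point select
$n+1$ forms $L_j$ with the largest values of $w_{L_j}$. By general position
the other values are bounded by a constant. Let $W(s)$ be the span of the
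selected forms with $w_{L_j}>s$. By (\ref{polygon}),
$$\sum_jw_{L_j}\leq\int_0^\infty\dim W(s)\,ds+C
\leq\sum_ic_i\int_0^\infty\rho(W(s)\cap V_i)\,ds+C.$$
Only finitely many flags $\{W(s)\}$ occur. For each flag and each $i$ choose
a free set $J\subset V_i$ which has exactly $\rho(W(s)\cap V_i)$ elements in
every $W(s)$. A form $L\in J\cap W(s)$ satisfies $w_L>s-C$ at our point. So
the $i$-th integral is at most $\sum_{L\in J}w_L+C$. By (\ref{casorati}) and
(\ref{polygon}),
$$\sum_j\langle w_{L_j}\rangle\leq(n+1+o(1))T_k.$$
The left side and $T_k$ are the averages of $\sum_jm(r,H_j)$ and $T(r)$
against one probability measure, and $T_k\rightarrow\infty$. This proves the
theorem.
\vspace{.1in}

By a theorem of Kaimanovich (see \cite[Theorem 1.1]{LZ}), bounded harmonic
functions are constant on every Galois covering of a compact manifold whose
group has subexponential growth. The Corollary and Theorem 4 do not extend to
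this class.
\vspace{.1in}

\noindent
{\bf Example.} For every $q\geq3$ we construct a Galois covering of a compact
Riemann surface, with covering group of subexponential growth, and a
nonconstant meromorphic function on it which omits $q$ values.

The first Grigorchuk group $G$ is generated by involutions $a,b,c,d$ with
$bcd=1$, all nontrivial in its abelianization $({\bf Z}/2)^3$. Let $\Omega$
be the orbit of the ray $111\ldots$ of the binary tree. Its points can be
numbered $0,1,2,\ldots$ so that the action is as follows. The element $a$
exchanges $2i$ and $2i+1$. The elements $b,c,d$ fix $0$, and each pair
$2i-1,2i$ is exchanged by two of them and fixed by the third.

Let $G$ act on the first factor of $\Omega\times{\bf Z}/q$, and let $t$ be
the permutation which sends $(0,y)$ to $(0,y+1)$ and fixes all other points.
Together they generate the wreath product $W=({\bf Z}/q)\wr_\Omega G$.
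Bartholdi and Erschler \cite[Section 5]{BE} proved that $W$ has growth
$\exp(r^\alpha)$ with $\alpha=0.767\ldots$.

Let $Y$ be the ramified covering of the sphere with fibre
$\Omega\times{\bf Z}/q$ and seven branch points, with monodromies
$$a,\quad a,\quad t,\quad t^{-1},\quad b,\quad c,\quad d.$$
Cut the sphere into a disc containing the first two points, an annulus
containing the next two, and a disc containing the last three. The monodromy
along the cuts is trivial. Over the annulus the sheets $(0,y)$ form a sphere
with $2q$ holes, and over the last disc they form $q$ discs which close $q$
of these holes. All other components over the three pieces are annuli, and
they form $q$ infinite chains attached to the remaining holes. So $Y$ is
homeomorphic to a sphere with $q$ punctures. By Koebe's theorem there is a
conformal embedding $Y\rightarrow{\bf P}^1$, and it omits at least $q$
values.

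Let $X$ be the ramified Galois covering of the sphere with group $W$ and the
same monodromies. It maps holomorphically onto $Y$, which gives the required
function on $X$. The nontrivial stabilizers of points of $X$ are conjugate to
the cyclic groups generated by $a,b,c,d,t$. The natural homomorphism
$W\rightarrow({\bf Z}/2)^3\times{\bf Z}/q$ is injective on each of them. So
its kernel $\Gamma$ acts freely on $X$. It has subexponential growth, and
$X/\Gamma$ is compact.
\vspace{.1in}

We do not know exactly which groups can be allowed in the Corollary, nor
whether Theorem 3 holds for all manifolds $X$ of higher dimension.
\vspace{.2in}

\noindent
{\bf Appendix}.
{\sl Proof of Lemma 1.} Differentiate the polynomial
$$(P+\varepsilon z\nabla)^{t+k}=
\Big(\varepsilon(1-z)Q+\varepsilon(1+z)\tau Q+(1-2\varepsilon)R\Big)^{t+k}$$
$k$ times at $z=0$. The result is
$$\varepsilon^k(t+1)\cdots(t+k)\,\nabla^kP^t
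={\bf E}\left[K_k\,\tau^jQ^{i+j}R^l\right].$$
Here $(i,j,l)$ has the multinomial distribution with $t+k$ trials and
probabilities $\varepsilon,\varepsilon,1-2\varepsilon$, and $K_k$ is the
$k$-th derivative of $(1-z)^i(1+z)^j$ at zero, a Krawtchouk polynomial.
Without the factor $K_k$ the expectation equals $P^{t+k}$. In terms of
$s=j-i$ and $N=i+j\leq t+k$ we have
$$K_1=s,\qquad K_2=s^2-N,\qquad K_4=(s^2-3N)^2+8s^2-6N(N+1).$$
So $K_k\geq-C(t+1)^{k/2}$ for $k=2,4$, which gives (\ref{positive}). The
variable $s$ is a sum of $t+k$ independent bounded variables with mean zero.
Hence ${\bf E}s^4\leq C(t+1)^2$ and ${\bf E}|K_k|\leq C(t+1)^{k/2}$, which
gives (\ref{norm}).
\vspace{.1in}

{\sl Proof of Lemma 2.} We use the theorem on unit equations \cite{ESS}: in a
finitely generated subgroup of ${\bf C}^*$, the equation $z_1+\ldots+z_p=0$
has, up to proportionality, only finitely many solutions without vanishing
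proper subsums.

For fixed $x$ the numbers
$$g_i(\gamma^mx)=\prod_{k=0}^4(\partial^kg_i(x))^{m\choose k},\qquad
m\geq0,$$
lie in a finitely generated group. For almost every $x$ no proper subsum
vanishes for any $m$. So for such $x$ the vector $r=(r_i)=(g_i/g_1)$ takes
finitely many values along the orbit. Therefore one of the analytic sets
$\{r\circ\gamma^m=r\circ\gamma^l\}$, $m\neq l$, has positive measure, and
$r\circ\gamma^N=r$ for some $N\geq1$.

The ideal of ${\bf Z}[z]$ generated by $z^N-1$ and $(z-1)^5$ contains a
nonzero integer multiple of $z-1$. So $\partial r_i$ is a constant root of
unity $\zeta_i$, and $\sum_i\zeta_i^mr_i=0$ for all $m$. Averaging over $m$,
we find that the sum of those $r_i$ for which $\zeta_i=1$ vanishes. It
contains $r_1$, so it is the whole sum. Thus all $\zeta_i$ equal $1$.

\begin{thebibliography}{99}
\bibitem{A} A. Atsuji, Nevanlinna-type theorems for meromorphic functions on
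non-positively curved K\"ahler manifolds, Forum Math., 30 (2018), 171-189.
\bibitem{BE} L. Bartholdi, A. Erschler, Growth of permutational extensions,
Invent. Math., 189 (2012), 431-455; arXiv:1011.5266.
\bibitem{CS} T. Coulhon, L. Saloff-Coste, Vari\'et\'es riemanniennes
isom\'etriques \`a l'infini, Revista Mat. Iberoamericana, 11 (1995), 687-726.
\bibitem{CG} M. Cowen, P. Griffiths, Holomorphic curves and metrics of
negative curvature, J. d'Analyse Math., 29 (1976), 93-153.
\bibitem{Dong} X. Dong, H. Cartan's theory for Riemann surfaces,
arXiv:2010.06965.
\bibitem{E} A. Eremenko, Julia directions for holomorphic curves,
arXiv:2507.21780.
\bibitem{ESS} J.-H. Evertse, H. P. Schlickewei, W. M. Schmidt, Linear
equations in variables which lie in a multiplicative group, Ann. of Math.,
155 (2002), 807-836.
\bibitem{Fu} H. Fujimoto, Value distribution theory of the Gauss map of
minimal surfaces in ${\bf R}^m$, Vieweg, Braunschweig, 1993.
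\bibitem{Gr} M. Gromov, Groups of polynomial growth and expanding maps, Publ.
Math. IHES, 53 (1981), 53-73.
\bibitem{Gu} Y. Guivarc'h, Croissance polynomiale et p\'eriodes des fonctions
harmoniques, Bull. Soc. Math. France, 101 (1973), 333-379.
\bibitem{HKT} R. Halburd, R. Korhonen, K. Tohge, Holomorphic curves with
shift-invariant hyperplane preimages, Trans. Amer. Math. Soc., 366 (2014),
4267-4298.
\bibitem{Lin} V. Ya. Lin, Liouville coverings of complex spaces, and amenable
groups, Math. USSR-Sbornik, 60 (1988), 197-216.
\bibitem{LZ} V. Ya. Lin, M. Zaidenberg, Liouville and Carath\'eodory
coverings in Riemannian and complex geometry, arXiv:alg-geom/9611020.
\bibitem{LS} T. Lyons, D. Sullivan, Function theory, random paths and
covering spaces, J. Differential Geom., 19 (1984), 299-323.
\bibitem{No} E. I. Nochka, On the theory of meromorphic functions, Soviet
Math. Dokl., 27 (1983), 377-381.
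\bibitem{OS} D. Ornstein, L. Sucheston, An operator theorem on $L_1$
convergence to zero with applications to Markov kernels, Ann. Math. Statist.,
41 (1970), 1631-1639.
\bibitem{Ru} M. Ru, On the Gauss map of minimal surfaces immersed in
${\bf R}^n$, J. Differential Geom., 34 (1991), 411-423.
\bibitem{RS} M. Ru, N. Sibony, The second main theorem in the hyperbolic
case, Math. Ann., 377 (2020), 759-795; arXiv:1712.09576.
\bibitem{SC} L. Saloff-Coste, Aspects of Sobolev-type inequalities, Cambridge
Univ. Press, Cambridge, 2002.
\bibitem{Z} L. Zalcman, A heuristic principle in complex function theory,
Amer. Math. Monthly, 82 (1975), 813-817.
\end{thebibliography}
\end{document}
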